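\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\title{On the inverse Galois problem for locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
Let $k$ be a field and $L$ an extension of $k$ of finite transcendence
degree $n$. In the topology of pointwise convergence the group
$\Aut(L/k)$ is totally disconnected and locally compact (t.d.l.c.).
We call it a {\sl Galois group of dimension $n$}. By a theorem of Leptin
\cite{Le}, the Galois groups of dimension zero are exactly the profinite
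groups. The inverse problem for non-compact t.d.l.c.\ groups is on the
list of Caprace and Monod \cite{CM}.

The classical examples are $p$-adic and adelic groups acting on fields
of automorphic functions \cite{PS,Sh}. Algebraically closed fields give
large topologically simple groups \cite{Ro}, and correspondences of
curves give groups acting on graphs \cite{Kr}. If $n$ is allowed to be
infinite, every abstract group occurs \cite{FK,DG}. If $L$ is finitely
generated over $k$, the finitely generated subgroups of $\Aut(L/k)$ have
solvable word problem \cite{Co}. This restriction does not apply to
general $L$, since profinite groups already violate it.

We show that the inverse Galois problem has a negative answer, even for
simple groups, and a positive answer for groups acting properly on trees.
\begin{itemize}
\item There is a non-discrete, compactly generated, simple t.d.l.c.\
group with no non-trivial homomorphism to any Galois group, in any
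dimension and any characteristic (Theorem \ref{negative}).
\item Every second countable t.d.l.c.\ group acting on a tree with
compact open stabilizers is a Galois group of dimension one over $\C$
(Theorem \ref{trees}). It follows that every second countable t.d.l.c.\
group is the quotient of such a Galois group by a discrete free subgroup.
\end{itemize}
The fields of automorphic functions have the further property of being
Galois over a finitely generated subextension. In this narrower setting
we decide the question for the two basic non-linear examples, which are
locally isomorphic to each other.
\begin{itemize}
\item For every $d\ge3$ the automorphism group of the $d$-regular tree is
the group of all automorphisms of an explicit Galois extension of $\Q(x)$
(Theorem \ref{regular}).
\item Neretin's group does not occur, in any dimension and in any
characteristic other than $2$ (Theorem \ref{neretin}).
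\end{itemize}

\subsection{Notations}
An action of a t.d.l.c.\ group $G$ on a field $L$ over $k$ is
{\sl smooth} if the stabilizers of all elements are open. It is
{\sl of finite type} if it is faithful and smooth, and the fixed field
$L^U$ is finitely generated over $k$ for some, and hence for every,
compact open subgroup $U$.

Edges of trees are oriented. An edge $e$ has an origin $o(e)$ and a
reverse $\bar e$. The half-tree into which $e$ points is denoted by
$T_e$. The algebraic closure of a field $K$ is denoted by $\overline K$.

\section{Closed subgroups of Galois groups}
\begin{lemma}[cf.\ \cite{PS} and \cite{Sh}, \S6.3]\label{galois}
Let $x$ be a finite transcendence basis of $L$ over $k$.
\begin{enumerate}
\item The subgroup $\Aut(L/k(x))$ of $\Aut(L/k)$ is compact and open.
\item If a profinite group $U$ acts faithfully and smoothly on $L$, then
$L/L^U$ is a Galois extension with group $U$.
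\item If $G$ acts faithfully and smoothly on $L$ over $k$ and the
stabilizer of $x$ is compact, then $G$ is topologically isomorphic to its
image in $\Aut(L/k)$, and this image is closed.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two parts are infinite Galois theory. In the third, the
stabilizer of $x$ is mapped homeomorphically onto the intersection of the
image of $G$ with the open subgroup $\Aut(L/k(x))$, and this intersection
is compact.
\end{proof}

In particular, an action of finite type identifies $G$ with an open
subgroup of $\Aut(L/k)$.

The next step is to pass from closed subgroups to full automorphism
groups. We mark orbits by radicals, in the manner of \cite{FK}. The new
indeterminates are put into the ground field, so the dimension does not
change.

\begin{prop}\label{closed}
Let $k_0\subset\C$ be a countable algebraically closed field, $L_0$ its
extension of transcendence degree $1\le n<\infty$, and $G$ a closed
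subgroup of $\Aut(L_0/k_0)$. Then $G\cong\Aut(L/\C)$ for an extension $L$
of $\C$ of transcendence degree $n$.
\end{prop}
\begin{proof}
Choose $c_1,c_2,\ldots\in\C$ algebraically independent over $k_0$, and
set $k_i=k_0(c_1,\dots,c_i)$. We shall construct a chain of countable
fields $L_i$, regular over $k_i$, with smooth $G$-actions over $k_i$. For
$k_i\subseteq k'\subseteq\C$ we write $L_ik'$ for the fraction field of
$L_i\otimes_{k_i}k'$. Once $L_{m-1}$ is constructed, the following holds.

\smallskip
$(*)$ {\sl Let $k_{m-1}\subseteq k'\subset\C$, with $c_m$ transcendental
over $k'$, and let $E=L_{m-1}k'$. If $b\in E^\times$, $S\subset E-k'$ is
finite, and $b\prod_{a\in S}(a-c_m)$ is a square in $L_{m-1}\C$, then $S$
is empty.}
\smallskip

Indeed, let $\{c_m\}\sqcup W$ be a transcendence basis of $\C$ over $k'$,
and let $a\in S$. The $(c_m-a)$-adic valuation of $E(W)(c_m)$ is trivial
on $E(W)$. It is also trivial on $k'(W,c_m)$, because $a$ is
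transcendental over $k'(W)$. It therefore extends without ramification to
the constant field extension $L_{m-1}\C$. The product in $(*)$ has value
$1$, so it is not a square.

Now pick $u_m\in L_{m-1}-k_{m-1}$ and put
$$L_m=L_{m-1}(c_m)\bigl(\sqrt{a-c_m}\ :\ a\in Gu_m\bigr).$$
By $(*)$, the radicands are independent modulo squares in $L_{m-1}\C$.
Hence $L_m$ is regular over $k_m$, and the rule
$g\sqrt{a-c_m}=\sqrt{ga-c_m}$ extends the action of $G$ smoothly to
$L_m$. Let $L_\infty=\bigcup L_i$ and $k_\infty=\bigcup k_i$. All these
fields are countable, so we can arrange that each element of
$L_\infty-k_\infty$ equals $u_i$ for infinitely many $i$. The field
$L=\bigcup L_i\C$ is algebraic over $L_0\C$, and $G$ is closed in
$\Aut(L/\C)$ by Lemma \ref{galois}.

Let $\sigma\in\Aut(L/\C)$ and $u\in L_\infty$. We claim that $w=\sigma u$
belongs to $Gu$. We may assume $u\notin k_\infty$. There are $j$ and a
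finite set $Y\subset\C$ with $w\in L_jk_j(Y)$. The transcendence degree of
$k_j(Y)$ over $k_j$ is eventually constant in $j$. So, increasing $j$, we
may assume that $c_{j+1},c_{j+2},\dots$ are algebraically independent over
$k_j(Y)$.

Take $i>j$ with $u_i=u$. Then $w-c_i=\sigma(u-c_i)$ is a square in $L$.
Let $m\ge i$ be minimal such that it is a square in $L_m\C$. By Kummer
theory, $(w-c_i)\prod_{a\in S}(a-c_m)$ is a square in $L_{m-1}\C$ for some
finite $S\subseteq Gu_m$. Apply $(*)$ with $k'=k_{m-1}(Y)$. If $m>i$, then
$w-c_i\in E^\times$, so $S$ is empty, contrary to the minimality of $m$.
Thus $m=i$. Since $w\in E-k'$, the statement $(*)$ now forces $w\in S$.
This proves the claim.

Finally, let $y_0,\dots,y_r\in L_\infty$. Choose $j$ and $Y$ such that all
$y_s$ lie in $L_j$, all $\sigma y_s$ lie in $L_jk_j(Y)$, and $c=c_{j+1}$
is transcendental over $k_j(Y)$. The claim for $u=\sum y_sc^s$ gives
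$g\in G$ with $\sum(\sigma y_s-gy_s)c^s=0$. Hence $\sigma y_s=gy_s$ for
all $s$. So $\sigma$ lies in the closure of $G$, that is, in $G$.
\end{proof}

\section{Fields attached to trees}\label{sec-trees}
Let $T$ be a countable tree whose edges are coloured by a countable set
$I$. Write $i(e)$ for the colour of $e$. Suppose that at most $d_i$ edges
of colour $i$ issue from any vertex, where $3\le d_i<\infty$.

Let $k$ be an algebraically closed field of characteristic zero with a
valuation ring $O$, and let $\pi$ be a non-zero element of its maximal
ideal $\m$. Put
$$f_i(Z)=(Z+3)^{d_i}-d_i(Z+3)+b_i,\qquad b_i\in\Z.$$
The critical points of $f_i$ are the numbers $\zeta-3$ with
$\zeta^{d_i-1}=1$. The critical values $b_i-(d_i-1)\zeta$ are distinct
from each other and from $f_i(0)$. The Galois group of $f_i(Z)-x$ over
$k(x)$ is transitive and generated by transpositions, so it is the
symmetric group. We impose two conditions:
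\begin{itemize}
\item[(a)] for $i\ne j$ the polynomials $f_i$ and $f_j$ have no common
critical value, and $f_i(0)\not\equiv f_j(0)$ modulo $\m$;
\item[(b)] for all $i,j$ the polynomial $f_i(Z)-f_j(0)$ is separable
modulo $\m$.
\end{itemize}
If $\pi$ is transcendental, $k=\overline{\Q(\pi)}$ and
$O\supset\overline\Q$, they can be met by choosing the $b_i$ one after
another, avoiding finitely many values each time.

A {\sl labelling} of $T$ assigns elements $x_v$ to the vertices and $z_e$
to the edges, all in one extension of $k$ and transcendental over $k$,
so that
\begin{equation}\label{eqs}
f_{i(e)}(z_e)=x_{o(e)},\qquad z_ez_{\bar e}=\pi,
\end{equation}
and distinct edges with the same origin and colour have distinct labels.
One obtains a labelling in $\overline{k(x)}$ by giving a vertex the label
$x$ and moving outwards. For a finite subtree $S$ let $K_S$ be the
function field generated over $k$ by its labels.

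\begin{lemma}\label{pingpong}
Let $P$ be a place of $K_S$ over $k$, and $v$ a vertex of $S$ such that
$x_v(P)\in k\cup\{\infty\}$ lies in none of the sets $f_j(0)+\m$. Then
$x_u(P)\in O$ for all other vertices $u$ of $S$. Moreover, $x_v$ and the
labels of the edges of $S$ issuing from $v$ generate over $k$ a
$P$-adically dense subfield of $K_S$.
\end{lemma}
\begin{proof}
Let $\widehat K$ be the closure of that subfield in the completion of
$K_S$. Call an edge $e$ {\sl small} if $z_e(P)\in\m$. If $e$ is small,
then $x_{o(e)}(P)\in f_{i(e)}(0)+\m$. If $e$ is not small, then $\bar e$
is small.

We show, by induction on the distance from $v$, that every edge $e$ of $S$
pointing away from $v$ is not small and has $z_e\in\widehat K$. This holds
if $o(e)=v$. Suppose it holds for $e$, and put $u=o(\bar e)$ and
$i=i(\bar e)$. Then $\bar e$ is small, $z_{\bar e}$ and $x_u$ lie in
$\widehat K$, and $x_u(P)\in f_i(0)+\m$.

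By (b), each polynomial $f_j(Z)-x_u(P)$ is separable modulo $\m$, and
hence separable. By Hensel's lemma all roots of $f_j(Z)-x_u$ lie in
$\widehat K$, and their values at $P$ are distinct modulo $\m$. So
$\bar e$ is the only small edge of colour $i$ issuing from $u$. By (a), no
edge of another colour issuing from $u$ is small. This completes the
induction, and both assertions have been obtained along the way.
\end{proof}

\begin{prop}\label{unique}
The labels of the vertices are pairwise distinct. For any two labellings
there is a $k$-isomorphism between the fields they generate which carries
one labelling to the other.
\end{prop}
\begin{proof}
For the first assertion apply Lemma \ref{pingpong} to a pole of $x_v$.

Call the set of all edges of one colour issuing from one vertex a
{\sl star}. Fix a root, and exhaust $T$ by finite subtrees, starting from
the root and adding at each step one star at a vertex already present.
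Suppose that the star of colour $i$ at $v$ is being added to $S$. At most
one of its edges is already in $S$, namely the edge $e_0$ pointing to the
root. Put $y=z_{e_0}$ if there is such an edge in the star, and $y=x_v$
otherwise. Let $M$ be the splitting field of $f_i(Z)-x_v$ over $k(y)$. Its
Galois group is the full symmetric group on the roots not yet used as
labels of the star.

We claim that $M\cap K_S=k(y)$. The extension $M/k(y)$ can ramify at a
finite point of the $y$-line only if $x_v$ takes there a critical value of
$f_i$. Let $P$ be a place of $K_S$ over such a point. By (b), Lemma
\ref{pingpong} applies to $P$. By (a) and Hensel's lemma, the roots of
$f_j(Z)-x_v$ for $j\ne i$ lie in the completion of $k(y)$. Hence $k(y)$ is
dense in $K_S$, and $K_S/k(y)$ is unramified at $P$. So $M\cap K_S$ is
unramified over the affine line, which proves the claim.

Therefore $\Gal(MK_S/K_S)$ is still the full symmetric group on the unused
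roots, and all ways of labelling the new edges of the star are conjugate
over $K_S$. The other new labels are then determined by (\ref{eqs}). Thus
an isomorphism between two labellings of $S$ extends to the next subtree.
\end{proof}

Let $L_T$ be the field generated over $k$ by a labelling. It has
transcendence degree one. By Proposition \ref{unique}, the
colour-preserving automorphisms $g$ of $T$ act faithfully on $L_T$ by
$gx_v=x_{gv}$ and $gz_e=z_{ge}$, and the stabilizer of $x_v$ is the
stabilizer of $v$.

\begin{theorem}\label{trees}
Let $G$ be a second countable t.d.l.c.\ group acting on a tree with
compact open vertex stabilizers. Then $G\cong\Aut(L/\C)$ for an algebraic
extension $L$ of $\C(x)$.
\end{theorem}
\begin{proof}
Replacing the tree by the convex hull of the orbit of a vertex $v$, we may
assume it countable. Let $V_1,V_2,\dots$ be open subgroups of $G_v$ with
trivial intersection. For each $m$ and each coset $gV_m$ attach a new leaf
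to the vertex $gv$. On the resulting tree $T$ the action is faithful, and
the stabilizers are still compact and open.

Colour the edges by their $G$-orbits. At most $[G_{o(e)}:G_e]$ edges of
the colour of $e$ issue from any vertex. So $G$ acts smoothly on $L_T$,
with $k=\overline{\Q(\pi)}$. By Lemma \ref{galois} it is a closed subgroup
of $\Aut(L_T/k)$, and Proposition \ref{closed} applies.
\end{proof}

\begin{cor}
\begin{enumerate}
\item Every second countable t.d.l.c.\ group is the quotient of a Galois
group of dimension one over $\C$ by a discrete free normal subgroup.
\item Every closed subgroup of a product of $n$ automorphism groups of
locally finite trees is a Galois group of dimension $n$ over $\C$.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $U$ be a compact open subgroup of $G$, and $T$ the universal cover
of the complete graph on $G/U$. The pairs consisting of an element of $G$
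and a lift of it to $T$ form an extension $\widetilde G$ of $G$ by a
countable free group. The stabilizers in $\widetilde G$ of vertices and
edges map isomorphically onto compact open subgroups of $G$. Declaring
them open, with the topologies so obtained, makes $\widetilde G$ a group
as in Theorem \ref{trees}.

(2) Apply Proposition \ref{closed} to the fraction field of the tensor
product over $k$ of the $n$ fields $L_T$.
\end{proof}

For instance, the finitely presented infinite simple groups of Burger and
Mozes \cite{BM} are Galois groups of dimension two.

\section{Invariants of commuting groups}
\begin{prop}\label{invariant}
Let $k$ be the algebraic closure of a finitely generated field of
characteristic $\ne2$. Let $A$ be a profinite group with infinitely many
open subgroups of index two, and $B$ a compactly generated t.d.l.c.\
group. Then any action of finite type of $A\times B$ on a field $L$ over
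$k$ fixes an element of $L-k$.
\end{prop}
\begin{proof}
Let $B$ be generated by a compact open subgroup $B_0$ and elements
$b_0=1,b_1,\dots,b_m$. Put $B'=\bigcap_jb_jB_0b_j^{-1}$,
$K=L^{A\times B_0}$ and $K'=L^{A\times B'}$. The embeddings
$b_j:K\to K'$ are finite and separable. So there are smooth affine models
$X$ of $K$ and $Z$ of $K'$, and \'etale morphisms $\varphi_j:Z\to X$ with
$\varphi_j^*=b_j$.

The extension $L^{B_0}/K$ is Galois with group $A$. For each continuous
character $\chi:A\to\{\pm1\}$ choose a non-zero $\chi$-eigenvector
$u_\chi\in L^{B_0}$, and put $f_\chi=u_\chi^2$. The elements $f_\chi$
represent infinitely many classes in $K^\times/K^{\times2}$. As $B$
commutes with $A$, the ratio $b_j(u_\chi)/u_\chi$ is fixed by $A$. It is
also fixed by $B'$, so
\begin{equation}\label{squares}
b_j(f_\chi)/f_\chi\in K'^{\times2}.
\end{equation}

To a prime divisor $D$ on $X$ attach the function
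$\rho_D:\chi\mapsto\ord_D(f_\chi)\bmod2$. For a function $\rho\ne0$ let
$H_\rho$ be the sum of all $D$ with $\rho_D=\rho$. This sum is finite,
since it is supported in the divisor of a single $f_\chi$. Infinitely many
of the $H_\rho$ are non-zero. Otherwise all $f_\chi$ would define \'etale
double covers of one open subset $X^\circ\subseteq X$, whereas
$H^1_{\text{\'et}}(X^\circ,\Z/2)$ is finite.

Let $E$ be a prime divisor on $Z$, and $D_j$ the closure of
$\varphi_j(E)$. Then $\ord_E(b_jf_\chi)=\ord_{D_j}(f_\chi)$, so
(\ref{squares}) gives $\rho_{D_j}=\rho_{D_0}$. Hence all $H_\rho$ belong
to the group
$$\Lambda=\{H\in{\rm Div}(X)\ :\ \varphi_j^*H=\varphi_0^*H
\text{ for all }j\}.$$

To pass from invariant divisors to an invariant function we follow Bell,
Moosa and Topaz \cite[\S3]{BMT}. Let $X$, $Z$ and the $\varphi_j$ be
defined over a finitely generated field $k_0$ with $\overline{k_0}=k$. A
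positive multiple of the sum of the conjugates of $H_\rho$ over $k_0$ is
an element of $\Lambda$ coming from $X_{k_0}$. These elements span a group
of infinite rank. The groups ${\rm Pic}(X_{k_0})$ and
$\mathcal O(Z)^\times/k^\times$ are finitely generated
\cite[Ch.~2, \S7]{La}. By the first fact, the $h\in K^\times/k^\times$
with ${\rm div}(h)\in\Lambda$ form a group of infinite rank. For such $h$
the ratios $b_j(h)/h$ are units on $Z$. By the second fact, a subgroup of
infinite rank has all these ratios constant.

Take $h_0,\dots,h_{\dim X}$ in this subgroup, multiplicatively independent
modulo $k^\times$. They are algebraically dependent, so the monomials in
them are linearly dependent over $k$. These monomials are simultaneous
eigenvectors of the $b_j$. Hence two distinct monomials have the same
eigenvalues. Their ratio lies in $K-k$ and is fixed by all $b_j$.
\end{proof}

Let $T$ be a regular tree of finite valency $d\ge3$. {\sl Neretin's group}
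$N_d$ consists of the homeomorphisms of $\partial T$ for which
$\partial T$ can be cut into the boundaries of finitely many half-trees,
on each of which the homeomorphism is induced by an isomorphism onto a
half-tree. It contains $\Aut(T)$ as an open subgroup. It is simple
\cite{Ka} and compactly generated \cite{CD}.

\begin{theorem}\label{neretin}
The group $N_d$ has no action of finite type on a field of characteristic
$\ne2$.
\end{theorem}
\begin{proof}
Suppose that $G=N_d$ has such an action on $L$ over $k$, with
transcendence degree $n$ as small as possible. Fix a compact open subgroup
$U$. We first change $k$ without changing $n$.

As $G$ has no non-trivial finite quotient, it fixes all elements algebraic
over $k$. So we may assume that $k$ is algebraically closed in $L$. The
action then extends to the compositum $L\overline k$ over $\overline k$,
and $(L\overline k)^U=L^U\overline k$. Thus we may assume that $k$ is
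algebraically closed.

Write $L^U=k(y_1,\dots,y_r)$, where $y_1,\dots,y_n$ is a transcendence
basis. Let $g_1,\dots,g_m$ be a symmetric set which generates $G$ together
with $U$. Choose a subfield $k_1\subseteq k$, the algebraic closure of a
finitely generated field, such that all $y_i$ and $g_jy_i$ are algebraic
over $k_1(y_1,\dots,y_n)$. Then the algebraic closure $L_1$ of
$K_1=k_1(y_1,\dots,y_r)$ in $L$ is $G$-stable. The fields $K_1$ and $k$
are algebraically independent over $k_1$, so $L^U=K_1k$ is regular over
$K_1$, and therefore $L_1^U=K_1$. The action on $L_1$ is not trivial,
since otherwise $G\subseteq\Gal(L/L^U)=U$. As $G$ is simple, it is
faithful. So we may assume that $k=k_1$.

The boundary $\partial T$ is the disjoint union of the boundaries of two
half-trees. Cut it instead into the boundaries of at least three
half-trees. The subgroup $B$ of elements supported on the union of the
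first two pieces is isomorphic to $G$. Let $A$ be the product of the
automorphism groups of the remaining half-trees. Then $A\times B$ is open
in $G$. The signs of the permutations induced on the levels of a half-tree
give infinitely many characters of $A$.

By Proposition \ref{invariant}, $A\times B$ fixes some $h\in L-k$. The
action of $B$ on $L^A$ over $k(h)$ is faithful, because $\Gal(L/L^A)=A$.
It is of finite type, and its transcendence degree is $n-1$. This
contradicts the choice of $n$.
\end{proof}

\section{Automorphisms of the field of a regular tree}
Let $T$ be the $d$-regular tree, $d\ge3$, and $G=\Aut(T)$. We apply
Section \ref{sec-trees} with a single colour and
$$f(Z)=(Z+3)^d-d(Z+3),\qquad k=\overline\Q,\qquad\pi=p.$$
Here $p$ is any prime not dividing the discriminant of $f(Z)-f(0)$, and
$O$ lies over $p$. Put $L=L_T$, and let $L_\Q$ be the subfield generated by
the labels over $\Q$. This is a tower of the kind that Krishnamoorthy
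\cite{Kr} attaches to a correspondence.

\begin{lemma}\label{open}
For each vertex $v$ the extensions $L/k(x_v)$ and $L_\Q/\Q(x_v)$ are
Galois with group $G_v$, and $L=L_\Q\otimes_\Q k$. For each edge $e$ one
has $L^{G_e}=k(z_e)$.
\end{lemma}
\begin{proof}
The edges issuing from a vertex $u$ now carry all the roots of $f(Z)-x_u$.
Moving outwards from $v$, we see that any embedding of $L_\Q$ into
$\overline L$ fixing $x_v$ has the form $z_e\mapsto z_{ge}$ with
$g\in G_v$. Conversely, $G_v$ acts faithfully on $L$ over $k(x_v)$. So both
Galois groups equal $G_v$, and $L_\Q$ is linearly disjoint from $k$.
Finally, $G_e$ fixes $z_e$, and
$[k(z_e):k(x_{o(e)})]=d=[G_{o(e)}:G_e]$.
\end{proof}

Thus $G$ is open in $H=\Aut(L/k)$. To prove that $H=G$ we recover the tree
from the compact open subgroups. Let $A_e\subset G$ be the subgroup fixing
all vertices outside $T_e$, and $C_e$ its centralizer in $H$. Then
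$G_e=A_e\times A_{\bar e}$. An element of $G$ commuting with $A_e$
preserves the fixed subtree of $A_e$, so it fixes $e$. As $A_e$ has trivial
centre, we get
$$C_e\cap G=A_{\bar e}.$$

\begin{lemma}\label{index}
The index $[C_e:A_{\bar e}]$ is finite and independent of $e$.
\end{lemma}
\begin{proof}
Choose an open normal subgroup $A'\subset A_e$ with quotient $(\Z/2)^4$,
and let $\gamma$ be the genus of $L^{A'\times A_{\bar e}}$. Let $B$ be
generated by $A_{\bar e}$ and finitely many elements of $C_e$. By
Proposition \ref{invariant}, the open subgroup $A_e\times B$ of $H$ fixes a
transcendental element, so it is compact.

The field $L^{A'\times B}$ has index $[B:A_{\bar e}]$ in
$L^{A'\times A_{\bar e}}$. It carries a faithful action of $(\Z/2)^4$, so
its genus is at least two. By the Riemann--Hurwitz formula,
$[B:A_{\bar e}]\le\gamma-1$. As $B$ is arbitrary, the same bound holds for
$C_e$. The index is independent of $e$ because $G$ is transitive on edges.
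\end{proof}

\begin{lemma}\label{central}
One has $C_e\subset G$.
\end{lemma}
\begin{proof}
Suppose that $T_{e'}\subseteq T_e$. Then $C_e\subseteq C_{e'}$ and
$C_e\cap A_{\bar e'}=A_{\bar e}$. By Lemma \ref{index},
$$C_{e'}=C_eA_{\bar e'}=A_{\bar e'}C_e.$$
From each vertex $u$ of $T_e$ there issue at least two such edges $e'$,
and the two groups $A_{\bar e'}$ generate $G_u$. So all these groups
together generate the subgroup $G^+$ of index two preserving the
bipartition of $T$. It follows that $C_eG^+=G^+C_e$ is a group, and $G^+$
has finite index in it. As $G^+$ is infinite and simple \cite{Ti}, it is
normal in this group.

Let $\sigma\in C_e$. Conjugation by $\sigma$ permutes the maximal compact
subgroups of $G^+$, which are the vertex stabilizers. Two vertices $u,v$
are adjacent if and only if $[G_u:G_u\cap G_v]=d$. So $\sigma$ induces an
automorphism of $T$. This automorphism commutes with $A_e$, and hence
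fixes $e$. By Lemma \ref{open}, $\sigma$ preserves the fields $k(z)$,
$k(f(z))$ and $k(f(z'))$, where $z=z_e$ and $z'=p/z$.

Thus $\sigma z$ is a M\"obius transform of $z$ preserving the ramification
of $f$. It fixes $\infty$, the only point of index $d$, and therefore also
the barycentre $-3$ of the finite critical points. So
$\sigma z=\lambda(z+3)-3$, and similarly $\sigma z'=\lambda'(z'+3)-3$,
with $\lambda,\lambda'\in k^\times$. The coefficient of $z^{-1}$ in the
identity $\sigma z\cdot\sigma z'=p$ gives $3(\lambda-1)\lambda'p=0$. Hence
$\sigma z=z$, and $\sigma\in G_e$.
\end{proof}

\begin{theorem}\label{regular}
The field $L_\Q$ is a Galois extension of $\Q(x)$, regular over $\Q$, and
$\Aut(L_\Q)=\Aut(L/\overline\Q)=\Aut(T)$.
\end{theorem}
\begin{proof}
By Lemma \ref{open}, $G\subseteq\Aut(L_\Q)\subseteq H$. Let $\sigma\in H$.
Conjugation by $\sigma$ restricts to a topological isomorphism between two
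open subgroups of $G$. By a theorem of Caprace and De Medts \cite{CD}, any
such isomorphism agrees, on some open subgroup $V$, with conjugation by an
element $\nu\in N_d$.

Choose $e$ such that $A_e\subseteq V$ and $\nu$ is induced on
$\partial T_e$ by an isomorphism of $T_e$ onto a half-tree. Extend this
isomorphism to an element $g\in G$. Then
$gag^{-1}=\nu a\nu^{-1}=\sigma a\sigma^{-1}$ for all $a\in A_e$. So
$g^{-1}\sigma\in C_e$, and $\sigma\in G$ by Lemma \ref{central}.
\end{proof}

\section{A simple group which is not a Galois group}
Let $U$ be a compact open subgroup of a t.d.l.c.\ group, and put
$$\delta(g)=[U:U\cap gUg^{-1}]=|UgU/U|.$$
This function is submultiplicative, so
$\lambda(g)=\lim_m\delta(g^m)^{1/m}$ exists and is invariant under
conjugation. We use three known facts.
\begin{itemize}
\item If $\lambda(g)=\lambda(g^{-1})=1$, then $g$ normalizes a compact open
subgroup (Willis \cite{Wi}, with M\"oller's formula for the scale
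\cite{Mo}). In particular, $\delta$ is bounded on the powers of $g$.
\item If $\delta$ is bounded on a subgroup, then this subgroup normalizes
a subgroup commensurable with $U$ (Schlichting \cite{Sc}, Bergman and
Lenstra \cite{BL}). Passing to the closure, it normalizes a compact open
subgroup.
\item There is a finitely presented group $\Gamma_0\ne1$ all of whose
non-trivial quotients have unsolvable word problem (Miller \cite{Mi}). In
particular, it has no non-trivial finite quotient.
\end{itemize}

Let $w_0,w_1,\dots$ be a recursive enumeration of all words in the
generators of $\Gamma_0$ and their inverses. Define
$$\Gamma=\bigl\langle\,\Gamma_0,a,t,s,r\ \big|\
s\,t^iat^{-i}s^{-1}=w_i\,t^iat^{-i}\ \ (i\ge0),\quad
rtr^{-1}=t^2\,\bigr\rangle.$$
In the free product of $\Gamma_0$ with the free group on $a,t$, each of the
families $t^iat^{-i}$ and $w_it^iat^{-i}$ is a basis of a free subgroup, as
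one sees by killing $\Gamma_0$. So $\Gamma$ is obtained from this free
product by two HNN extensions, and it contains $\Gamma_0$.

\begin{lemma}\label{kill}
Let $L/k$ be any extension of finite transcendence degree. Then every
homomorphism $\Gamma\to\Aut(L/k)$ is trivial on $\Gamma_0$.
\end{lemma}
\begin{proof}
Let $F=\overline L$, and let $x$ be a transcendence basis of $L$. We work
in the group $\Aut(F/k)$, with $U=\Aut(F/k(x))$. Every automorphism of $L$
over $k$ lifts to $F$, uniquely modulo the compact subgroup
$N=\Aut(F/L)$ of $U$. The value of $\delta$ does not depend on the lift, so
$\delta$ and $\lambda$ may be regarded as functions on $\Gamma$.

Since $t$ is conjugate to $t^2$, we have
$\lambda(t^{\pm1})=\lambda(t^{\pm1})^2$, so $\lambda(t^{\pm1})=1$. Hence
$\delta(t^i)$ is bounded for $i\in\Z$. The relations
$$w_i=s\,t^iat^{-i}s^{-1}t^ia^{-1}t^{-i}$$
now show that $\delta$ is bounded on $\Gamma_0$. So the group
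$\widetilde\Gamma_0$ of all lifts of elements of $\Gamma_0$ normalizes a
compact open subgroup $V$. As $N$ is normal in $\widetilde\Gamma_0$, we may
replace $V$ by $VN$. Then $\Gamma_0$ acts on $E=F^V$. The field $F$ is
algebraic over $E$, and $E$ is the perfect closure of a finitely generated
extension $k(y)=k(y_1,\dots,y_m)$.

The image of $\Gamma_0$ in $\Aut(E/k)$ has solvable word problem, by the
argument of \cite{Co}. Namely, there is a finitely generated subfield
$k_0\subseteq k$ such that the generators of $\Gamma_0$ and their inverses
map the $y_i$ into the perfect closure of $k_0(y)$. This perfect closure is
a computable field stable under $\Gamma_0$. So the images of the $y_i$
under any word can be computed and compared with the $y_i$.

By the choice of $\Gamma_0$, it acts trivially on $E$. Therefore its orbits
on $L$ are finite. Having no non-trivial finite quotient, it acts trivially
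on $L$.
\end{proof}

\begin{theorem}\label{negative}
There exist a finitely presented group $P$ and a non-discrete, compactly
generated, abstractly simple t.d.l.c.\ group $S$ with the following
property. For every field extension $L/k$ of finite transcendence degree,
$P$ does not embed into $\Aut(L/k)$, and every homomorphism
$S\to\Aut(L/k)$, continuous or not, is trivial.
\end{theorem}
\begin{proof}
By Lemma \ref{kill}, it suffices to find groups of these two kinds
containing $\Gamma$. The group $\Gamma$ is finitely generated and
recursively presented, so $P$ exists by Higman's embedding theorem
\cite[Ch.~IV]{LS}.

Every countable group embeds into a finitely generated simple group
\cite[Ch.~IV]{LS}. Let $M$ be such a group containing $\Gamma\times\Z/2$,
and let $X$ be the set of cosets of $\Z/2$ in $M$. Then $M$ is a closed
transitive subgroup of ${\rm Sym}(X)$. Its point stabilizers are finite,
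and they generate it.

Let $S=\mathcal U(M,{\rm Sym}(3))$ be Smith's universal group of the
$(|X|,3)$-biregular tree with these two local actions. By
\cite[Theorem 1]{Sm}, such a group is simple, locally compact, compactly
generated and non-discrete whenever both local actions are non-trivial,
closed, transitive, compactly generated, and generated by their point
stabilizers, and these stabilizers are compact. All this holds here. The
group $S$ contains a copy of $M$: it consists of the automorphisms which
fix a given vertex of valency $|X|$ and transform the defining colouring of
the tree by a single element of $M$ \cite[\S3]{Sm}.
\end{proof}

\noindent{\sc Remark.} These results do not amount to a classification of
all Galois groups. In particular, we do not know whether Theorem
\ref{neretin} remains true in characteristic $2$, or without the assumption
of finite type.

\begin{thebibliography}{BMT}
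\bibitem[BL]{BL} G.~Bergman, H.~Lenstra, {\em Subgroups close to normal
subgroups}, J. Algebra {\bf 127} (1989).
\bibitem[BM]{BM} M.~Burger, S.~Mozes, {\em Lattices in product of trees},
Publ. Math. IH\'ES {\bf 92} (2000).
\bibitem[BMT]{BMT} J.~Bell, R.~Moosa, A.~Topaz, {\em Invariant
hypersurfaces}, arXiv:1812.08346.
\bibitem[CD]{CD} P.-E.~Caprace, T.~De Medts, {\em Simple locally compact
groups acting on trees and their germs of automorphisms}, Transform.
Groups {\bf 16} (2011).
\bibitem[CM]{CM} P.-E.~Caprace, N.~Monod, {\em Future directions in locally
compact groups: a tentative problem list}, arXiv:1801.05187.
\bibitem[Co]{Co} Y.~Cornulier, {\em Sofic profile and computability of
Cremona groups}, Michigan Math. J. {\bf 62} (2013).
\bibitem[DG]{DG} M.~Dugas, R.~G\"obel, {\em All infinite groups are Galois
groups over any field}, Trans. Amer. Math. Soc. {\bf 304} (1987).
\bibitem[FK]{FK} E.~Fried, J.~Koll\'ar, {\em Automorphism groups of
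fields}, in: Universal algebra (Esztergom, 1977), North-Holland, 1982.
\bibitem[Ka]{Ka} C.~Kapoudjian, {\em Simplicity of Neretin's group of
spheromorphisms}, Ann. Inst. Fourier {\bf 49} (1999).
\bibitem[Kr]{Kr} R.~Krishnamoorthy, {\em Correspondences without a core},
arXiv:1704.00335.
\bibitem[La]{La} S.~Lang, {\em Fundamentals of Diophantine geometry},
Springer, 1983.
\bibitem[Le]{Le} H.~Leptin, {\em Ein Darstellungssatz f\"ur kompakte, total
unzusammenh\"angende Gruppen}, Arch. Math. {\bf 6} (1955).
\bibitem[LS]{LS} R.~Lyndon, P.~Schupp, {\em Combinatorial group theory},
Springer, 1977.
\bibitem[Mi]{Mi} C.~F.~Miller III, {\em The word problem in quotients of a
group}, in: Aspects of effective algebra (Clayton, 1979), 1981.
\bibitem[Mo]{Mo} R.~M\"oller, {\em Structure theory of totally disconnected
locally compact groups via graphs and permutations}, Canad. J. Math.
{\bf 54} (2002).
\bibitem[PS]{PS} I.~Piatetski-Shapiro, I.~Shafarevich, {\em Galois theory
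of transcendental extensions and uniformization}, Izv. Akad. Nauk SSSR
Ser. Mat. {\bf 30} (1966).
\bibitem[Ro]{Ro} M.~Rovinsky, {\em Representations of field automorphism
groups}, arXiv:math/0507388.
\bibitem[Sc]{Sc} G.~Schlichting, {\em Operationen mit periodischen
Stabilisatoren}, Arch. Math. {\bf 34} (1980).
\bibitem[Sh]{Sh} G.~Shimura, {\em Introduction to the arithmetic theory of
automorphic functions}, Princeton Univ. Press, 1971.
\bibitem[Sm]{Sm} S.~M.~Smith, {\em A product for permutation groups and
topological groups}, Duke Math. J. {\bf 166} (2017), arXiv:1407.5697.
\bibitem[Ti]{Ti} J.~Tits, {\em Sur le groupe des automorphismes d'un
arbre}, in: Essays on topology and related topics, Springer, 1970.
\bibitem[Wi]{Wi} G.~Willis, {\em The structure of totally disconnected,
locally compact groups}, Math. Ann. {\bf 300} (1994).
\end{thebibliography}
\end{document}
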